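\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The Sharp Converse to the Variational Principle\\ for Stochastic Fluid Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical points of Holm's stochastic variational principle solve the stochastic Euler--Poincar\'e equations, but a solution need not come from a critical point. This paper determines how many passively advected scalars must be added to the action to make the principle equivalent to the equations. On a closed oriented manifold of dimension $n=2$ or $3$, and on a closed parallelisable manifold of any dimension $n\ge2$, the optimal number is $n$ if the manifold maps to the $n$-torus with non-zero degree, and $n-1$ otherwise. The equivalence holds for arbitrary Lagrangians and noise fields, for as long as the solution is smooth. In three dimensions, two scalars suffice for every flow whose initial vorticity is not identically zero. The Euler flows that need three are characterised by a cup product, and include a uniform flow in a periodic box. On the two-sphere, one scalar suffices for every flow.
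\end{abstract}

\section{Introduction}

In this paper we prove a converse to the main theorem of Holm \cite{Ho2015}, using the smallest possible number of auxiliary variables. The fluid occupies a closed connected oriented manifold $M$ of dimension $n\ge2$, and all fields are smooth in space. We write $\dd$ for the exterior derivative and $d$ for the stochastic time differential. Advected quantities $q$ are transported by the Stratonovich vector field
\[
dx_t=u(x,t)\,dt-\sum_{i=1}^K\xi_i(x)\circ dW_i(t)\,.
\]
We take $q=(D,\sigma)$, where $D$ is a positive mass density and $\sigma$ is a finite, possibly empty, collection of tensor fields. For a Lagrangian $\ell(u,q)$, the stochastic Euler--Poincar\'e (SEP) equations are
\begin{equation}\label{SEP}
dm+\pounds_{dx_t}m=\frac{\delta\ell}{\delta q}\diamond q\,dt\,,\qquad
dq+\pounds_{dx_t}q=0\,,\qquad m:=\frac{\delta\ell}{\delta u}\,.
\end{equation}
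Here $\langle p\diamond q,\eta\rangle=-\langle p,\pounds_\eta q\rangle$ for all vector fields $\eta$, and the brackets denote the integral pairing.

Holm showed formally that \eqref{SEP} holds at the critical points of an action in which a multiplier $p$ enforces the advection of $q$. Those critical points also satisfy $m=p\diamond q$, which restricts the flow. For instance, if $q=D$, the \emph{circulation one-form} $m/D$ must be exact. The classical remedy, due to Lin \cite{Li1963}, is to advect extra scalars $b_1,\dots,b_N$ that do not appear in $\ell$. We call them \emph{labels}. With labels, Holm's action is
\begin{equation}\label{SN}
S_N=\int_0^\tau\Big(\ell(u,q)\,dt+\big\langle p,\circ\,dq+\pounds_{dx_t}q\big\rangle
+\sum_{j=1}^N\big\langle\lambda_j,\circ\,db_j+\pounds_{dx_t}b_j\big\rangle\Big)\,.
\end{equation}
We ask for which $N$ every solution $(u,q)$ of \eqref{SEP} \emph{extends} to a critical point $(u,q,p,b,\lambda)$ of $S_N$.

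\paragraph{Main results.} The answer depends on the topology of $M$, through the following notion.

\begin{definition}[Essential one-forms]\label{ess-def}
The periods of a closed one-form $v$ form a finitely generated subgroup of $\R$. Choose a $\Z$-basis $c_1,\dots,c_r$ of this group, and write $[v]=\sum_i c_i\alpha_i$ with $\alpha_i\in H^1(M;\Z)$. A one-form is \emph{essential} if it is closed and some cup product of $n$ of these classes $\alpha_i$ is non-zero.
\end{definition}

For example, a closed one-form on $\T^n$ is essential precisely when its circulations around the $n$ coordinate circles are linearly independent over $\mathbb{Q}$. The function spaces for the next theorem are specified in Section \ref{SVP-sec}.

\begin{theorem}[Sharp equivalence]\label{main-thm}
Suppose that $n\le3$, or that $M$ is parallelisable. Put
\[
N_*=\begin{cases} n&\text{if there is a map $M\to\T^n$ of non-zero degree,}\\ n-1&\text{otherwise.}\end{cases}
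\]
The following statements hold for both compressible and incompressible flow.
\begin{enumerate}[\rm(i)]
\item Let $N\ge N_*$. For every Lagrangian, all noise fields $\xi_i$ and every bounded stopping time $\tau$, a process $(u,q)$ solves \eqref{SEP} on $[0,\tau]$ if and only if it extends to an adapted critical point of $S_N$.
\item Let $N<N_*$. There is a one-form $v$ such that no solution with $m_0/D_0=v$ and $\sigma_0=0$ extends to a critical point of $S_N$, whatever $\ell$, $\xi_i$ and $\tau$ may be. In particular, the equivalence already fails for the incompressible Euler equations without noise.
\item Let $n\ge3$. Every solution for which $m_0/D_0$ is almost surely not essential extends to a critical point of $S_{n-1}$. When $\sigma_0=0$, no other solution does.
\end{enumerate}
\end{theorem}

We shall reduce Theorem \ref{main-thm} to a global version of the representation problem of Clebsch \cite{Cl1859}.

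\begin{definition}[Clebsch number]
The \emph{Clebsch number} $\nu(v)$ of a one-form $v$ is the least $N$ for which
\begin{equation}\label{Clebsch}
v=\dd\phi+\sum_{j=1}^N a_j\,\dd b_j\qquad\text{with }\phi,a_j,b_j\in C^\infty(M,\R)\,.
\end{equation}
We put $\nu(M)=\sup_v\nu(v)$.
\end{definition}

Adding an exact form does not change $\nu(v)$, and pulling back by a smooth map cannot increase it. In particular, $\nu(v)$ is invariant under diffeomorphisms.

\begin{theorem}[Optimal Clebsch representations]\label{static-thm}$\,$
\begin{enumerate}[\rm(a)]
\item On every $M$ one has $n-1\le\nu(M)\le2n-1$, and every essential form has $\nu(v)=n$. Essential forms exist if and only if $M$ maps to $\T^n$ with non-zero degree.
\item If $n\ge3$ and $M$ is parallelisable, then $\nu(v)\le n-1$ for every one-form $v$ that is not essential.
\item $\nu(S^2)=1$, and $\nu(M)=2$ for every other closed oriented surface.
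\end{enumerate}
\end{theorem}

No genericity is assumed here. The vorticity $\dd v$ may vanish on any set, and to any order.

\begin{remark}[Earlier work on the variational principle]
Street and Crisan \cite{StCr2021} extended Holm's principle to semimartingale drivers. Crisan, Holm, Leahy and Nilssen \cite{CHLN2022} proved a rigorous version for geometric rough paths. Their Clebsch theorem characterises critical points by a system that includes the relation $m=p\diamond q$, and does not decide which solutions of \eqref{SEP} admit such a $p$. Hamilton--Pontryagin principles \cite{GBHo2018,CHLN2022,StTa2023} avoid this relation by using a different action, in which the whole flow map is a variable. Theorem \ref{main-thm} concerns the Eulerian action \eqref{SN}. Its implication from critical points to solutions is the known one. The new assertions are the converse with $N_*$ labels, the optimality of $N_*$, and part (iii). To our knowledge these are new even without noise.
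\end{remark}

\begin{remark}[Earlier work on Clebsch representations]
In three dimensions, one pair $(a,b)$ cannot represent a flow with non-zero helicity, and it can fail even locally near a zero of the vorticity \cite{GrHe2000}. The closest result to Theorem \ref{static-thm} is that of Yoshida \cite{Yo2009}, who showed that in the Euclidean setting $n-1$ pairs suffice, while $n$ are needed to control the boundary values of the potentials. The bound $n-1$ comes from integrating $v$ along coordinate lines. This is impossible on a closed manifold, where the regular fibres of $(b_1,\dots,b_{n-1})$ are closed curves that may carry circulation. Representations on manifolds with higher-dimensional targets are discussed in \cite{DiRa2020}, and the general problem of inducing differential forms in \cite{Gr1986}. Our construction has a similar outline to Zeng's proof that every vector field is a single Lie bracket \cite{Ze2026}: a transport argument is followed by an exact local correction.
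\end{remark}

\paragraph{Plan of the paper.} Section \ref{SVP-sec} reduces the variational question to the Clebsch number of the initial data. Section \ref{closed-sec} treats closed one-forms and supplies the lower bounds. Section \ref{vort-sec} treats forms with vorticity and completes the proofs of the main theorems. Section \ref{ex-sec} gives examples, and Section \ref{concl-sec} records what remains open.

\section{Stratonovich stochastic variational principle with labels}\label{SVP-sec}

\subsection{Setting}

Let $W_1,\dots,W_K$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Let $\xi_1,\dots,\xi_K$ be smooth vector fields, and let $\tau$ be a stopping time with $0<\tau\le T$. All processes are considered on $[0,\tau]$. A tensor-valued process $A$ is a \emph{smooth It\^o process} if $A_0$ is an $\mathcal F_0$-measurable smooth field and $dA=A^0dt+\sum_iA^idW_i$, with coefficients that are adapted and continuous in the $C^\infty$ topology.

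The velocity $u$ is adapted and continuous in that topology, and $q,p,b,\lambda$ are smooth It\^o processes. For a solution of \eqref{SEP}, so is $m$. We assume only that $\ell$ has variational derivatives which are smooth fields depending continuously on $(u,q)$ in the $C^\infty$ topology.

For \emph{incompressible} flow, $D$ is a fixed volume form, which is not varied and has no multiplier. The fields $u$, $\xi_i$ and the variations of $u$ preserve $D$. Momenta are then taken modulo the closed subspace $\{\dd f\otimes D\}$.

Write $Q=(q,b)$ and $P=(p,\lambda)$. Variations $(\delta u,\delta Q,\delta P)$ range over the same classes of processes as $(u,Q,P)$. We call $(u,Q,P)$ \emph{critical} if, for each variation, $\delta S_N$ almost surely equals the endpoint term $[\langle P,\delta Q\rangle]_0^\tau$. For deterministic $\tau$, the proof of Lemma \ref{var-lem} shows that this is the same as requiring $\delta S_N=0$ whenever $\delta Q$ vanishes at both endpoints.

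Let $g_t$ be the stochastic flow of diffeomorphisms generated by $dx_t$. The Kunita--It\^o--Wentzell formula \cite{Ku1990,BeTa2023} states that $g_t^*$ and $g_{t*}$ preserve smooth It\^o processes, and that
\[
d(g_t^*A)=g_t^*\Big(A^0+\pounds_uA-\sum_i\pounds_{\xi_i}A^i+\tfrac12\sum_i\pounds_{\xi_i}^2A\Big)dt
+\sum_ig_t^*\big(A^i-\pounds_{\xi_i}A\big)dW_i\,.
\]
A random drift is allowed, since $g_t$ is the composition of the flow $\Xi_t$ of the noise alone with the ordinary flow of $\Xi_t^*u$. For $f$ adapted and continuous, the equation $dA+\pounds_{dx_t}A=f\,dt$ means that $A^i=\pounds_{\xi_i}A$ and $A^0+\pounds_uA-\frac12\sum_i\pounds_{\xi_i}A^i=f$. Hence
\begin{equation}\label{Duhamel}
dA+\pounds_{dx_t}A=f\,dt\quad\Longleftrightarrow\quad g_t^*A_t=A_0+\int_0^tg_s^*f_s\,ds\,.
\end{equation}
For incompressible flow, \eqref{Duhamel} also holds modulo $\{\dd f\otimes D\}$, because $g_t^*$, $g_{t*}$, $\pounds_u$ and $\pounds_{\xi_i}$ preserve this subspace.

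\subsection{Reduction to the initial data}

The following lemma gives the variational equations of \cite{Ho2015,CHLN2022} in our setting.

\begin{lemma}\label{var-lem}
The process $(u,Q,P)$ is critical if and only if
\begin{equation}\label{var-eqns}
m=P\diamond Q\,,\qquad dQ+\pounds_{dx_t}Q=0\,,\qquad dP+\pounds_{dx_t}P=\frac{\delta\ell}{\delta Q}\,dt\,.
\end{equation}
\end{lemma}

\begin{proof}
The Stratonovich product rule and Stokes' theorem give
\[
\delta S_N-[\langle P,\delta Q\rangle]_0^\tau
=\int_0^\tau\Big(\langle m-P\diamond Q,\delta u\rangle\,dt+\langle\delta P,\circ\,dQ+\pounds_{dx_t}Q\rangle
+\Big\langle\frac{\delta\ell}{\delta Q}dt-\circ\,dP-\pounds_{dx_t}P,\delta Q\Big\rangle\Big).
\]
So \eqref{var-eqns} implies criticality. Conversely, vary one variable by $\theta(t)\psi(x)$, where $\theta\in C_c^\infty(0,T)$ and $\psi$ are deterministic. Let $X$ be the time-integrated residual of the corresponding equation, paired with $\psi$. Criticality gives $0=\int_0^\tau\theta\,dX=-\int_0^T\theta'(t)X_{t\wedge\tau}\,dt$. Letting $\theta$ and $\psi$ run through countable dense sets, we find that almost surely each $X$ is constant, and hence zero.
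\end{proof}

\begin{proposition}\label{lift-prop}
If $(u,Q,P)$ is critical, then $(u,q)$ solves \eqref{SEP}. A solution of \eqref{SEP} extends to a critical point of $S_N$ if $\nu(m_0/D_0)\le N$ almost surely. When $\sigma_0=0$, this condition is also necessary.
\end{proposition}

\begin{proof}
By \eqref{Duhamel}, the last two equations in \eqref{var-eqns} hold precisely when
\begin{equation}\label{lift}
Q_t=g_{t*}Q_0\,,\qquad P_t=g_{t*}\Big(P_0+\int_0^tg_s^*\frac{\delta\ell}{\delta Q}\,ds\Big)\,.
\end{equation}
The diamond operation commutes with pull-back, and $\delta\ell/\delta b=0$. Therefore \eqref{lift} implies
\[
g_t^*(P_t\diamond Q_t)=P_0\diamond Q_0+\int_0^tg_s^*\Big(\frac{\delta\ell}{\delta q}\diamond q\Big)ds\,.
\]
Apply \eqref{Duhamel} once more. Given \eqref{lift}, the relation $m=P\diamond Q$ holds at all times if and only if \eqref{SEP} holds and $m_0=P_0\diamond Q_0$. This proves the first assertion. It also shows that a solution extends exactly when there are $\mathcal F_0$-measurable $P_0$ and $b_0$ with $m_0=P_0\diamond Q_0$.

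Write $p=(\phi,p_\sigma)$, where the function $\phi$ is dual to $D$. The definition of $\diamond$ gives
\[
P\diamond Q=\dd\phi\otimes D+p_\sigma\diamond\sigma-\sum_j\dd b_j\otimes\lambda_j\,.
\]
If $\sigma_0=0$, then $m_0=P_0\diamond Q_0$ is a representation \eqref{Clebsch} of $m_0/D_0$, with $a_j=-\lambda_j/D$. Conversely, for any $\sigma_0$, such a representation supplies $P_0$ and $b_0$, with $p_\sigma=0$ initially. In the incompressible case the term $\dd\phi\otimes D$ is provided by the quotient.

It remains to choose the representation measurably. The map $(\phi,a,b)\mapsto\dd\phi+\sum_ja_j\dd b_j$ is continuous between Polish spaces. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke1995}, it has a universally measurable right inverse on its image. Since $\mathcal F_0$ is complete, composing this inverse with $m_0/D_0$ gives $\mathcal F_0$-measurable data.
\end{proof}

\section{Closed circulation one-forms}\label{closed-sec}

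\subsection{Exactness near the zero set}

The obstruction comes from the next lemma. Its conclusion appears as a hypothesis in the Lusternik--Schnirelmann theory of closed one-forms; see \cite[Theorem 12]{FaSc2008}. We use Yomdin's quantitative Sard theorem \cite{Yo1983}: for every $\delta>0$, the critical values of a $C^\infty$ function on a closed ball can be covered by $O(\eps^{-\delta})$ intervals of length $\eps$.

\begin{lemma}\label{zero-lem}
A smooth closed one-form $w$ on a closed manifold is exact on a neighbourhood of its zero set.
\end{lemma}

\begin{proof}
Let $Z$ be the zero set. Cover the manifold by finitely many small convex geodesic balls $V_i$, with $w=\dd f_i$ near $\overline{V_i}$. Let $E$ be the set of ordered pairs $(i,j)$ with $V_i\cap V_j\ne\emptyset$. The constants $c_{ij}=f_i-f_j$ form a vector $c\in\R^E$. Let $C_i^\eps\subset\R$ be the open $\eps$-neighbourhood of $f_i(Z\cap\overline{V_i})$. Then
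\[
U_\eps=\{x:\ f_i(x)\in C_i^\eps\text{ for every $i$ with }x\in\overline{V_i}\}
\]
is an open neighbourhood of $Z$. By Yomdin's theorem, the sets $C_i^\eps$ have altogether $k_\eps=O(\eps^{-\delta})$ components, of total length $l_\eps=O(\eps^{1-\delta})$.

Form a directed graph $\Gamma_\eps$ whose vertices are the pairs $(i,I)$, with $I$ a component of $C_i^\eps$. Draw an edge from $(i,I)$ to $(j,J)$ if $(i,j)\in E$ and $I$ meets $J+c_{ij}$. To a closed walk assign the vector $e\in\Z^E$ that counts its edges of each type $(i,j)$. Let $L_\eps\subset\R^E$ be the span of these vectors. The spaces $L_\eps$ decrease as $\eps$ decreases, so they equal a fixed space $L$ for all small $\eps$.

A loop in $U_\eps$, cut into arcs that each lie in one ball $V_i$, determines a closed walk. The period of $w$ on the loop is $c\cdot e$. It therefore suffices to show that $c$ is orthogonal to $L$.

Every closed walk decomposes into cycles without repeated vertices. Hence $L$ has a basis $e_1,\dots,e_r$ coming from such cycles in $\Gamma_\eps$, and $|e_a|\le k_\eps$. Along an edge, $c_{ij}$ differs from the difference of the midpoints of $I$ and $J$ by at most $(|I|+|J|)/2$. Summing around a cycle gives $|c\cdot e_a|\le l_\eps$. The Gram determinant of the $e_a$ is a positive integer. By Hadamard's inequality, the vectors of the dual basis of $L$ thus have length at most $k_\eps^{r-1}$. The orthogonal projection of $c$ onto $L$ consequently has length at most
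\[
r\,k_\eps^{r-1}l_\eps=O(\eps^{1-r\delta})\,.
\]
Choose $\delta$ with $r\delta<1$ and let $\eps\to0$.
\end{proof}

\subsection{The Clebsch number of a closed form}

A simplicial complex of dimension $N$ has a \emph{standard cover} by $N+1$ open sets. The $k$th set is the union of the open stars, in the barycentric subdivision, of the barycentres of the $k$-simplices. For fixed $k$, these stars are disjoint and contractible.

\begin{proposition}\label{cover-prop}
A closed one-form $v$ on a closed manifold has $\nu(v)\le N$ if and only if the manifold is covered by $N+1$ open sets on each of which $v$ is exact.
\end{proposition}

\begin{proof}
Suppose that \eqref{Clebsch} holds, and let $a=(a_1,\dots,a_N)$. For $y\in\R^N$, the form $\sum_j(a_j-y_j)\dd b_j$ is cohomologous to $v$ and vanishes at each point of $a^{-1}(y)$. By Lemma \ref{zero-lem} and compactness, $v$ is exact on the preimage of some neighbourhood of $y$. The preimage under $a$ of the standard cover of a sufficiently fine triangulation of $\R^N$ is then the required cover.

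Conversely, let $\chi_0,\dots,\chi_N$ be a partition of unity subordinate to such a cover. Choose global functions $f_k$ with $\dd f_k=v$ near $\operatorname{supp}\chi_k$. Then $v=\sum_k\chi_k\dd f_k=\dd f_0+\sum_{k=1}^N\chi_k\,\dd(f_k-f_0)$.
\end{proof}

\begin{proposition}\label{closed-prop}
Let $v$ be a closed one-form on a closed connected oriented manifold $M$ of dimension $n\ge1$. If $v$ is essential, then $\nu(v)=n$. If $v$ is not essential and $n\ge3$, then $\nu(v)\le n-1$.
\end{proposition}

\begin{proof}
The standard cover of a triangulation of $M$ gives $\nu(v)\le n$. Let $c_i$ and $\alpha_i$ be as in Definition \ref{ess-def}. Since the $c_i$ are rationally independent, every $\alpha_i$ vanishes on any open set where $v$ is exact. If $n$ such sets $U_1,\dots,U_n$ cover $M$, then each product of $n$ of the $\alpha_i$ lifts to $H^n(M,\bigcup_kU_k)=0$. Thus Proposition \ref{cover-prop} gives $\nu(v)=n$ for essential $v$.

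For the second assertion we use a standard compression argument; compare \cite{Ba1993}. The classes $\alpha_i$ define a map $h:M\to\T^r$ that is surjective on fundamental groups. Since $v$ is not essential, $h_*[M]=0$ in $H_n(\T^r;\Z)$. Let $X$ and $Y$ be the skeleta of dimensions $n$ and $n-1$ in the product cell structure of $\T^r$. Make $h$ cellular, so that it maps into $X$. All cellular boundary maps of $\T^r$ vanish, so $h_*[M]=0$ in $H_n(X)$ too.

Because $n\ge3$, we have $\pi_1Y=\Z^r$. The only obstruction to deforming $h$ into $Y$ lies in $H^n(M;\pi_n(X,Y))$, with local coefficients. Poincar\'e duality identifies this group with the coinvariants of $\pi_n(X,Y)$ under $\pi_1M$. Since $\pi_1M\to\pi_1Y$ is onto, the relative Hurewicz theorem identifies the coinvariants with $H_n(X,Y)$. The obstruction becomes the image of $h_*[M]$, which is zero. Hence we may assume that $h$ maps into $Y$. The preimage of the standard cover of a triangulation of $Y$ consists of at most $n$ open sets, and all the $\alpha_i$ vanish on each of them. Proposition \ref{cover-prop} now applies.
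\end{proof}

\section{Circulation one-forms with vorticity}\label{vort-sec}

We shall repeatedly use the \emph{disc theorem} \cite[Chapter 8]{Hi1976}. In a connected oriented manifold without boundary, of dimension $n\ge2$, two orientation-preserving embeddings of a finite disjoint union of closed $n$-discs differ by a compactly supported diffeomorphism. The same holds for boxes whose embeddings extend to neighbourhoods, as one sees by enlarging them slightly to smooth discs.

\subsection{Dimension three and higher}

\begin{proposition}\label{vort-prop}
Let $M$ be parallelisable, with $n\ge3$. If $\dd v$ is not identically zero, then $\nu(v)\le n-1$.
\end{proposition}

The idea is to lead the fibres of the labels through one small region with non-zero vorticity, and to coil them there until their circulation is cancelled. The placement of the coils follows Wilson's use of plugs \cite{Wi1966}.

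For a map $b:M\to\R^{n-1}$, write $w\equiv w'$ if $w-w'=\dd\phi+\sum_ja_j\dd b_j$ for some smooth $\phi$ and $a_j$. This equivalence relation respects sums. A \emph{leaf} is a component of a fibre of the restriction of $b$ to its set of regular points. A \emph{flow box} is a coordinate region $J\times W$, with coordinate $z$ on the interval $J$, such that the differentials of the coordinates on $W\subset\R^{n-1}$ span the same space as the $\dd b_j$. For a one-form $w$ compactly supported in the interior of a flow box, define a function on $W$ by
\[
I(w)=\int_Jw(\partial_z)\,dz\,.
\]

\begin{lemma}[Transport along leaves]\label{transport-lem}
If $I(w)=0$, then $w\equiv0$. Moreover, let $O$ be an open set, and let $w$ be a compactly supported one-form such that each point of its support lies on a leaf that meets $O$. Then $w$ is equivalent to a form compactly supported in $O$.
\end{lemma}

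\begin{proof}
If $I(w)=0$, then $w(\partial_z)$ has a compactly supported $z$-primitive $\phi$. The form $w-\dd\phi$ annihilates $\partial_z$, so it is a combination of the $\dd b_j$ with compactly supported coefficients.

For the second statement, join a point of the support to $O$ by an embedded arc of its leaf. A thin neighbourhood of the arc is a flow box $J\times W$, with $J'\times W\subset O$ for some subinterval $J'$. By a partition of unity we may assume that $w$ is supported in such a box. Choose $\beta\in C_c^\infty(J')$ with integral one. The first statement gives $w\equiv I(w)\beta(z)\,\dd z$.
\end{proof}

\begin{lemma}[Coiling]\label{coil-lem}
On the cube $[-1,1]^n$ with coordinates $(z,s,y_1,\dots,y_{n-2})$, suppose that
\begin{equation}\label{normal}
v=\dd\phi+\kappa\,z\,\dd y_1+\sum_{j\ge2}a_j\,\dd y_j\,,
\end{equation}
where $\kappa\ne0$ is constant and $\phi,a_j$ are smooth. For every function $G(s,y)$ in $C_c^\infty((-1,1)^{n-1})$ there is a diffeomorphism $\Psi$, compactly supported in the open cube, with $I(\Psi^*v-v)=G$.
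\end{lemma}

\begin{proof}
Choose $0<r<r'<1$ with $\operatorname{supp}G\subset(-r,r)^{n-1}$. Take a cutoff $\zeta(y)$, compactly supported in $(-1,1)^{n-2}$ and equal to one on $[-r,r]^{n-2}$. Take a smooth function $\rho$ equal to one on $[0,r^2]$ and zero on $[r'^2,\infty)$. For a large integer $k$, let $\Psi_0$ fix $y$ and rotate $(z,s)$ through the angle $2\pi k\,\zeta(y)\rho(z^2+s^2)$.

For $y\in[-r,r]^{n-2}$, the function $F=z\circ\Psi_0$ depends only on $(z,s)$. If also $|s|\le r$, the image of the $z$-line makes at least $k-1$ full turns at distance at least $r$ from the origin of the $(z,s)$-plane. Thus $\int_{-r'}^{r'}|F_z|\,dz\ge2r(k-1)$. Fix a cutoff $0\le\chi(z)\le1$, compactly supported in $(-1,1)$ and equal to one on $[-r',r']$. For $|s|\le r$, put
\[
\beta(z,s)=\frac{\chi(z)\tanh F_z(z,s)}{\int_{-1}^1\chi\,F_z\tanh F_z\,dz}\,.
\]
Since $x\tanh x\ge|x|-1$, the denominator is at least $2r(k-1)-2$. Therefore $\int\beta F_z\,dz=1$, while $\sup|\beta|\to0$ as $k\to\infty$.

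Let $\Psi_1$ replace $y_1$ by $y_1-\kappa^{-1}\beta(z,s)G(s,y)$ and fix the other coordinates. For large $k$ we have $|\kappa^{-1}\beta\,\partial_{y_1}G|<1$. Then $\Psi_1$ is a compactly supported diffeomorphism, and it preserves the set where $y\in[-r,r]^{n-2}$. Put $\Psi=\Psi_0\circ\Psi_1$.

The map $\Psi$ fixes the ends of each $z$-line and preserves $y_j$ for $j\ge2$. Also $z\,\dd y_1+y_1\dd z$ is exact. Hence
\[
I(\Psi^*v-v)=-\kappa\int_{-1}^1\big[(y_1-\kappa^{-1}\beta G)\,\partial_z(z\circ\Psi)-y_1\big]dz
=\int_{-1}^1\beta G\,\partial_z(z\circ\Psi)\,dz\,.
\]
On every line where $G\ne0$ we have $z\circ\Psi=F$. The last integral therefore equals $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vort-prop}]
\emph{Step 1: the labels.} A parallelisation gives a bundle epimorphism $TM\to M\times\R^{n-1}$. The wrinkling theorem of Eliashberg and Mishachev \cite{ElMi1997} then provides a smooth map $b:M\to\R^{n-1}$ that is a submersion outside finitely many disjoint open sets. On each of these sets, up to changes of coordinates in source and target, $b$ is the map
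\[
(z,x,y)\longmapsto(h,y)\,,\qquad h=z^3+3(|y|^2-1)z\pm x^2\,,\qquad y\in\R^{n-2},
\]
restricted to a neighbourhood of the disc $\{x=0,\ z^2+|y|^2\le1\}$. The singular set $\Sigma$ of $b$ is the union of the boundaries of these discs.

In each of these charts take a closed ball $B_i=\{(z^2+|y|^2)/(1+\eps)+x^2/\eps\le1\}$, with $\eps$ small. Choose a cutoff $\chi_i$, compactly supported in the interior of $B_i$ and equal to one near $\Sigma\cap B_i$. The compact set $C=\operatorname{supp}(1-\sum_i\chi_i)$ misses $\Sigma$. Let $Z$ be the union of the sets $\partial B_i$ and $B_i\cap\{x=0\}$. For fixed $y$, the restriction of $h$ to either kind of set is a cubic polynomial in $z$. Thus the closed set $Z$ contains $\Sigma$ but contains no arc of a leaf.

\emph{Step 2: disjoint boxes.} Each point outside $Z$ lies in a small open flow box that misses $Z$, with coordinates $(z,s,y)$ chosen as follows. Inside $B_i$ we keep $z$ and $y$ and put $s=h$, which is possible because $x\ne0$. Outside the balls we put $(s,y)=b$ and let $z$ be any complementary coordinate.

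Every leaf meets such a chart, and the union of the leaves that meet an open set is open. So there are finitely many of these charts $J_k\times W_k$, and compact sets $W_k'\subset W_k$, such that each leaf through $C$ contains a segment $J_k\times\{w\}$ with $w\in W_k'$.

We choose compact transversals in these charts, one chart at a time. For $w\in W_k'$, the segment $J_k\times\{w\}$ is not contained in the union of the finitely many transversals already chosen. So they all miss $J_w\times C_w$, for some open interval $J_w\subset J_k$ and closed cube $C_w\subset W_k$ centred at $w$. Cover $W_k'$ by the interiors of finitely many $C_w$, pick distinct numbers $z_w\in J_w$, and add the transversals $\{z_w\}\times C_w$.

Thickening all the transversals slightly in the $z$-direction gives finitely many pairwise disjoint closed boxes $R_\alpha$. Every leaf through $C$ meets the interior of one of them. Each box lies either inside a ball $B_i$ or outside all the balls.

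\emph{Step 3: a normal form for $v$.} Near a point where the rank of $\dd v$ is maximal, Darboux's theorem gives a chart in which $\dd v$ is a non-zero constant form $\omega_0$. Choose vectors $e_z,e_1$ with $\omega_0(e_z,e_1)=1$, and a basis $e_s,e_2,\dots,e_{n-2}$ of their $\omega_0$-orthogonal complement. In the corresponding linear coordinates, $\omega_0$ equals $\dd z\wedge\dd y_1$ plus constant terms that each contain some $\dd y_j$ with $j\ge2$.

The balls $B_i$ and the boxes outside them are pairwise disjoint. Embed them disjointly in the Darboux chart by scaling and translating their coordinates, with $x$ in the role of $s$ for the balls. Reverse the sign of $s$ where necessary to preserve orientation. By the disc theorem, these embeddings extend to one diffeomorphism $\Theta$ of $M$. Replace $v$ by $\Theta^*v$, which has the same Clebsch number. By the Poincar\'e lemma, $v$ now has the form \eqref{normal} on every ball and on every box outside the balls. It has that form on the remaining boxes too, since they share the coordinates $z$ and $y$ with their balls.

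\emph{Step 4: cancelling the circulation.} On $B_i$, the forms $\dd y_j$ are smooth linear combinations of the $\dd b_j$. By \eqref{normal}, so is $v-\dd\phi_i$ for some function $\phi_i$ on $B_i$. Hence
\[
v\equiv v-\sum_i\big(\dd(\chi_i\phi_i)+\chi_i(v-\dd\phi_i)\big)\,,
\]
and the right side is supported in $C$. Lemma \ref{transport-lem} gives $v\equiv\sum_\alpha w_\alpha$, with $w_\alpha$ compactly supported in the interior of $R_\alpha$.

An affine change of each coordinate turns $R_\alpha$ into $[-1,1]^n$ and preserves the form of \eqref{normal}. So Lemma \ref{coil-lem} supplies diffeomorphisms $\Psi_\alpha$, supported in $R_\alpha$, with $I(\Psi_\alpha^*v-v)=-I(w_\alpha)$. Let $\Psi$ be their product. The boxes are disjoint, so Lemma \ref{transport-lem} gives
\[
\Psi^*v=v+\sum_\alpha(\Psi_\alpha^*v-v)\equiv\sum_\alpha\big(w_\alpha+\Psi_\alpha^*v-v\big)\equiv0\,.
\]
Thus $\nu(v)=\nu(\Psi^*v)\le n-1$.
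\end{proof}

\subsection{The sphere}

The coiling lemma needs a third dimension. On the sphere we instead balance positive against negative vorticity along each level curve of the label.

\begin{proposition}\label{sphere-prop}
Every smooth two-form $\omega$ on $S^2$ with $\int\omega=0$ equals $\dd a\wedge\dd b$ for some smooth functions $a$ and $b$.
\end{proposition}

For a two-form $\omega=f\,\dd\theta\wedge\dd b$ on $J\times[0,1]$, where $J$ is a compact interval or a circle, put $G_\omega(b)=\int_Jf\,d\theta$.

\begin{lemma}\label{rect-lem}
Let $\omega=f\,\dd\theta\wedge\dd b$ be smooth on a closed rectangle $R=J\times[0,1]$. Each of the following can be achieved by a diffeomorphism $\Psi$ compactly supported in the interior of $R$.
\begin{enumerate}[\rm(a)]
\item $G_{\Psi^*\omega}$ is as close as desired in $L^1(0,1)$ to the constant $\int_R\omega$.
\item If $f>0$, then $G_{\Psi^*\omega}$ is any prescribed smooth positive function $\widetilde G$ that agrees with $G_\omega$ near $0$ and $1$ and has the same integral.
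\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide $R$ into a $k\times k$ grid of equal cells, and also into $k^2$ equal strips $J_i\times[0,1]$. Let $\Lambda$ be a piecewise affine map that sends the strips bijectively to the cells, preserving area and orientation. For each $b$, the number $G_{\Lambda^*\omega}(b)$ is a Riemann sum for $\int_R\omega$. It is therefore uniformly close to this integral when $k$ is large. By the disc theorem, some $\Psi$ agrees with $\Lambda$ on a union $R'$ of closed rectangles, one in the interior of each strip and nearly filling it. Then
\[
\|G_{\Psi^*\omega}-G_{\Lambda^*\omega}\|_{L^1}\le2\int_{R\setminus\Lambda(R')}|\omega|\,,
\]
which can be made arbitrarily small.

(b) Choose a non-zero cutoff $0\le\chi(\theta)\le1$, compactly supported in the interior of $J$, with $\int(1-\chi)f\,d\theta<\widetilde G$ for all $b$. Put
\[
\widetilde f=(1-\chi)f+\chi f\,\frac{\widetilde G-\int(1-\chi)f\,d\theta}{\int\chi f\,d\theta}\,.
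\]
This function is positive, equals $f$ near $\partial R$, and satisfies $\int\widetilde f\,d\theta=\widetilde G$. Two area forms on $R$ that agree near the boundary and have the same integral are related by a diffeomorphism compactly supported in the interior, by Moser's argument \cite{Mo1965}. This gives $\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere-prop}]
We may assume that $\omega\ne0$, so that $\omega$ takes both signs.

\emph{Step 1: two caps.} Take oriented coordinates near an embedded arc $\{x=0,\ 0\le y\le1\}$ such that $\omega=f\,\dd x\wedge\dd y$ with $f(0,0)>0>f(0,1)$. The maximum of $y\mapsto\int_0^yf(0,y')\,dy'$ on $[0,1]$ exceeds both endpoint values. Choose a regular value $c$ below this maximum and above both endpoint values, and put $H(x,y)=\int_0^yf(x,y')\,dy'-c$. Then $\omega=\dd x\wedge\dd H$, and $H(0,\cdot)$ is positive between two consecutive simple zeros.

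These zeros persist for small $x$. Move them to $y=\pm1$ by an affine change of $y$ depending on $x$, and rescale $x$ and $H$ by reciprocal positive constants. On a neighbourhood of $[-2,2]\times[-1,1]$ we then have
\[
\omega=\dd x\wedge\dd H\,,\qquad H=(1-y^2)\,e(x,y)\,,\qquad e>0\,.
\]
Put $x_0=-1$, $x_1=1$ and $h_j=H-k(x-x_j)^2$. Near the segment $x=x_j$, the functions $X=(x-x_j)\sqrt{k/e}$ and $y$ are coordinates, and $h_j=e\,(1-X^2-y^2)$. For large $k$, the sets $\Delta_j=\{h_j\ge0\}$ are therefore disjoint closed discs, and $\dd h_j\ne0$ on $\partial\Delta_j$. For small $\delta>0$, the segments of the lines $y=-1+\delta$ and $y=1-\delta$ between the discs meet both boundary circles transversally. The form $\omega$ is positive on the first segment and negative on the second.

\emph{Step 2: the annulus.} Let $A$ be the closed annulus complementary to the discs. Choose oriented coordinates $(\theta,b)\in S^1\times[0,1]$ on $A$ in which the two segments are lines of constant $\theta$. By reparametrising the lines of constant $\theta$, arrange that $b=-h_0$ near $\partial\Delta_0$ and $b=1+h_1$ near $\partial\Delta_1$. These formulas extend $b$ smoothly over the discs. With $a_0=-x$ and $a_1=x$, we have
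\begin{equation}\label{caps}
\omega=\dd a_j\wedge\dd b\qquad\text{near }\Delta_j\,.
\end{equation}
It follows that $G_\omega$, computed on $A$, vanishes near $b=0$ and $b=1$. Stokes' theorem gives $\int_{\Delta_j}\omega=0$, and hence $\int_A\omega=0$.

\emph{Step 3: balancing.} Thicken the segments to disjoint rectangles $R_\pm=J_\pm\times[0,1]$ on which $\pm\omega>0$, and put $\mu_\pm=\int_{R_\pm}|\omega|>0$. Write
\[
G_\omega=G_+-G_-+G_0\,,
\]
where the positive functions $G_\pm$ come from $R_\pm$, and $G_0$ comes from the two remaining rectangles. We have $\int G_0=\mu_--\mu_+$. Apply Lemma \ref{rect-lem}(a) in those two rectangles, and replace $\omega$ by its pull-back. Since $\max(0,\mu_+-\mu_-)<\mu_+$, we can arrange that
\[
\int_0^1\max(0,-G_0)\,db<\mu_+\,.
\]
Near the endpoints, $G_++G_0=G_-$, so $G_+>\max(0,-G_0)$ there. We can thus choose a smooth function $\widetilde G_+>\max(0,-G_0)$ that equals $G_+$ near the endpoints and has integral $\mu_+$. The function $\widetilde G_-=\widetilde G_++G_0$ is positive, equals $G_-$ near the endpoints, and has integral $\mu_-$. Lemma \ref{rect-lem}(b), applied to $\pm\omega$ on $R_\pm$, replaces $G_\pm$ by $\widetilde G_\pm$.

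After these pull-backs, $G_\omega$ vanishes identically and \eqref{caps} still holds. On $A$, write $\omega=F\,\dd\theta\wedge\dd b$ and define $a=\int_0^\theta F\,d\theta'+\gamma(b)$, where the smooth function $\gamma$ equals $a_j|_{\theta=0}$ near $b=j$. This function is single-valued, and it equals $a_j$ near $\partial\Delta_j$. Extending it by $a_j$ over the discs gives $\omega=\dd a\wedge\dd b$ on $S^2$. Undoing the diffeomorphisms proves the proposition.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{static-thm}]
(a) Proposition \ref{closed-prop} gives $\nu(v)=n$ for essential $v$. For the general lower bound, embed $\T^{n-1}$ in a coordinate ball of $M$, and extend an essential form on this torus to a one-form $v$ on $M$. Restriction does not increase the Clebsch number, so $\nu(v)\ge n-1$.

For the upper bound we use the Euclidean argument, as in \cite{Yo2009}. If $M$ embeds in $\R^{N+1}$, extend $v$ to $\R^{N+1}$, and let $\phi$ be an $x_{N+1}$-primitive of its last component. Then $v-\dd\phi$ is a combination of $\dd x_1,\dots,\dd x_N$, so $\nu(M)\le N$. Whitney's embedding theorem allows $N=2n-1$.

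If $v$ is essential, then $n$ classes $\alpha_i$ with non-zero product define a map to $\T^n$ of non-zero degree. Conversely, given such a map $h$, put $v=\sum_j\gamma_j\,h^*\dd\theta_j$, with rationally independent $\gamma_j$. Each class $h^*[\dd\theta_j]$ vanishes on all loops of zero $v$-period, so it is a linear combination of the $\alpha_i$. The product of these $n$ classes is non-zero, so $v$ is essential.

(b) Use Proposition \ref{closed-prop} if $v$ is closed, and Proposition \ref{vort-prop} otherwise.

(c) On $S^2$, Proposition \ref{sphere-prop} gives $\dd v=\dd a\wedge\dd b$, so $v-a\,\dd b$ is exact. Every other closed oriented surface embeds in $\R^3$ and has a map of degree one to $\T^2$. Both values now follow from (a) and its proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Oriented three-manifolds are parallelisable, so Theorem \ref{static-thm} gives $\nu(M)=N_*$ in all the stated cases. Parts (i) and (ii) follow from Proposition \ref{lift-prop}, where in (ii) we choose $v$ with $\nu(v)=N_*$. For the last sentence of (ii), take the divergence-free part of $v^\sharp$ as initial velocity. The Euler equations have a smooth local solution with this initial value \cite{EbMa1970}. Part (iii) follows from Proposition \ref{lift-prop} and Theorem \ref{static-thm}(a),(b).
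\end{proof}

\section{Examples}\label{ex-sec}

\subsection{Stochastic Euler flows in a periodic box}

Take $M=\T^3$ and $\ell(u)=\frac12\int|u|^2\,d^3x$, with $u$ divergence-free. By Theorem \ref{main-thm}, every smooth solution with $\operatorname{curl}u_0\not\equiv0$ extends to a critical point of $S_2$. By \eqref{var-eqns}, its vorticity has the form
\[
\operatorname{curl}u=\nabla a_1\times\nabla b_1+\nabla a_2\times\nabla b_2\,,
\]
where the four functions are smooth, periodic and advected by $dx_t$. If the helicity is non-zero, both pairs are needed, because $v=\dd\phi+a\,\dd b$ makes $v\wedge\dd v$ exact.

When the $\xi_i$ are constant, the uniform flow $u=(1,\sqrt2,\sqrt3)$ is a solution for all time. Its circulation one-form is essential, so it needs three labels. The Euclidean count of $n-1$ pairs thus fails under periodic boundary conditions, and it fails only for irrotational flows with rationally independent circulations.

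\subsection{Stochastic geophysical flows on the sphere}

For rotating shallow water on $S^2$, let $D=\eta\,dA$, where $\eta$ is the depth, and take
\[
\ell(u,D)=\int\Big(\tfrac12\eta|u|^2+\eta\,R(u)-\tfrac12g\eta^2\Big)dA\,.
\]
Here $g$ is the gravitational acceleration and $\dd R$ is the Coriolis two-form. Every smooth solution extends to a critical point of $S_1$. Thus $u^\flat+R=\dd\phi+a\,\dd b$ on the whole sphere, with $a$ and $b$ advected, for as long as the solution is smooth. The potential vorticity is $\{a,b\}/\eta$, where $\{a,b\}\,dA=\dd a\wedge\dd b$. In these terms, Proposition \ref{sphere-prop} says that every smooth function of mean zero on $S^2$ is a single Poisson bracket.

\subsection{Domains with boundary}

Let $\Omega$ be a compact connected parallelisable $n$-manifold with non-empty boundary, where $n\ge2$. This covers all compact connected oriented manifolds with non-empty boundary in dimensions two and three. If no boundary conditions are imposed on the potentials, then $\nu(\Omega)=n-1$.

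The lower bound follows from an embedded $\T^{n-1}$, as before. For the upper bound, attach an open collar to obtain $\Omega'$. Every open parallelisable $n$-manifold immerses in $\R^n$ \cite{Hi1961}, so there is an immersion $(z,b):\Omega'\to\R\times\R^{n-1}$. Each leaf of $b$ meets $\Omega'\setminus\Omega$, since an orbit of $\partial_z$ that stayed in $\Omega$ would make $z$ unbounded there. By Lemma \ref{transport-lem}, a compactly supported extension of $v$ is equivalent to a form that vanishes on $\Omega$.

\section{Conclusions}\label{concl-sec}

With $N_*$ labels, Holm's variational principle is equivalent to the stochastic Euler--Poincar\'e equations, and with fewer it is not. This settles the question on all closed oriented manifolds of dimension two or three, and on closed parallelisable manifolds of every higher dimension. The optimal number depends only on whether the manifold maps to the torus with non-zero degree.

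Two questions are not settled here. For non-parallelisable manifolds of dimension at least four, we have proved that $N_*$ labels are necessary and that $2n-1$ suffice, but we have not found the exact number. Parallelisability was used only to confine the singularities of the labels to balls, which could then be moved into a Darboux chart. For surfaces of positive genus the optimal number is two, but we have not determined exactly which individual flows need only one label.

\begin{thebibliography}{99}

\bibitem{Ba1993} I. K. Babenko [1993] Asymptotic invariants of smooth manifolds, \textit{Russian Acad. Sci. Izv. Math.} 41: 1--38.

\bibitem{BeTa2023} A. Bethencourt de Le\'on and S. Takao [2023] A geometric extension of the It\^o--Wentzell and Kunita's formulas, arXiv:2311.04439.

\bibitem{Cl1859} A. Clebsch [1859] \"Uber die Integration der hydrodynamischen Gleichungen, \textit{J. Reine Angew. Math.} 56: 1--10.

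\bibitem{CHLN2022} D. Crisan, D. D. Holm, J.-M. Leahy and T. Nilssen [2022] Variational principles for fluid dynamics on rough paths, \textit{Adv. Math.} 404: 108409. arXiv:2004.07829.

\bibitem{DiRa2020} T. Diez and T. S. Ratiu [2020] Group-valued momentum maps for actions of automorphism groups, arXiv:2002.01273.

\bibitem{EbMa1970} D. G. Ebin and J. E. Marsden [1970] Groups of diffeomorphisms and the motion of an incompressible fluid, \textit{Ann. of Math.} 92: 102--163.

\bibitem{ElMi1997} Y. Eliashberg and N. M. Mishachev [1997] Wrinkling of smooth mappings and its applications. I, \textit{Invent. Math.} 130: 345--369.

\bibitem{FaSc2008} M. Farber and D. Sch\"utz [2008] Closed 1-forms in topology and dynamics, arXiv:0807.3240.

\bibitem{GBHo2018} F. Gay-Balmaz and D. D. Holm [2018] Stochastic geometric models with non-stationary spatial correlations in Lagrangian fluid flows, \textit{J. Nonlinear Sci.} 28: 873--904.

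\bibitem{GrHe2000} C. R. Graham and F. S. Henyey [2000] Clebsch representation near points where the vorticity vanishes, \textit{Phys. Fluids} 12: 744--746.

\bibitem{Gr1986} M. Gromov [1986] \textit{Partial Differential Relations}, Springer, Berlin.

\bibitem{Hi1961} M. W. Hirsch [1961] On imbedding differentiable manifolds in Euclidean space, \textit{Ann. of Math.} 73: 566--571.

\bibitem{Hi1976} M. W. Hirsch [1976] \textit{Differential Topology}, Springer, New York.

\bibitem{Ho2015} D. D. Holm [2015] Variational principles for stochastic fluid dynamics, \textit{Proc. R. Soc. A} 471: 20140963.

\bibitem{Ke1995} A. S. Kechris [1995] \textit{Classical Descriptive Set Theory}, Springer, New York.

\bibitem{Ku1990} H. Kunita [1990] \textit{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press.

\bibitem{Li1963} C. C. Lin [1963] Hydrodynamics of helium II, in \textit{Liquid Helium}, Proc. Int. School of Physics ``Enrico Fermi'', Course XXI, Academic Press, New York.

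\bibitem{Mo1965} J. Moser [1965] On the volume elements on a manifold, \textit{Trans. Amer. Math. Soc.} 120: 286--294.

\bibitem{StCr2021} O. D. Street and D. Crisan [2021] Semi-martingale driven variational principles, \textit{Proc. R. Soc. A} 477: 20200957.

\bibitem{StTa2023} O. D. Street and S. Takao [2023] Semimartingale driven mechanics and reduction by symmetry for stochastic and dissipative dynamical systems, arXiv:2312.09769.

\bibitem{Wi1966} F. W. Wilson [1966] On the minimal sets of non-singular vector fields, \textit{Ann. of Math.} 84: 529--536.

\bibitem{Yo1983} Y. Yomdin [1983] The geometry of critical and near-critical values of differentiable mappings, \textit{Math. Ann.} 264: 495--515.

\bibitem{Yo2009} Z. Yoshida [2009] Clebsch parameterization: basic properties and remarks on its applications, \textit{J. Math. Phys.} 50: 113101.

\bibitem{Ze2026} Z. Zeng [2026] Single Lie brackets on closed manifolds, arXiv:2609.05958.

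\end{thebibliography}
\end{document}
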